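# Integrable and Chaotic Twisted Tops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Liouville integrable twisted tops, for arbitrary moments of inertia and arbitrary centres of mass and charge. If the twist acts at all, the twisted Lagrange top is the only one. We also prove that the twisted Kovalevskaya top has a Smale horseshoe, and that so does almost every conducting rod in a uniform magnetic field.

## 1 Introduction

We determine which twisted tops are integrable, and prove that the twisted Kovalevskaya top is chaotic. The twisted top was introduced by Thiffeault and Morrison [1], who replaced the semidirect bracket of a heavy, charged top by a Leibniz extension [2]. They found that the Lagrange case stays integrable, and gave numerical evidence that the Kovalevskaya case does not. They left open a proof of chaos, and the existence of other integrable cases, in particular near the Kovalevskaya parameters. Sinden and van der Heijden [3] identified the twisted top with an inextensible conducting rod in a uniform magnetic field, and raised the second question again.

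The closest rigorous results concern other systems. The integrable heavy tops were classified by Ziglin [4,5], and Maciejewski and Przybylska [6] gave another proof for symmetric bodies. Horseshoes are known for heavy tops near the Lagrange case [7], and for isotropic conducting rods that are extensible [8]. These results do not decide the fate of a top that is integrable before it is twisted.

Our classification rests on the monodromy of variational equations. For the most delicate tops we use a planar motion along which the twist produces a logarithm. The proof of chaos is a Melnikov calculation. It avoids the complicated homoclinic orbits of the Kovalevskaya top by expanding about a single pendulum orbit.

In Section 2 we recall the equations and state the results, and in Section 3 we set up the tests for integrability. Asymmetric tops are treated in Section 4 and symmetric tops in Section 5. Three cases survive, and they are eliminated in Section 6. We construct the horseshoes in Section 7, and discuss what remains open in Section 8.

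## 2 The Twisted Top

The variables are three vectors $\ell,\alpha,\beta$. The parameters are a positive-definite inertia tensor $I$, the centres of mass and charge $a$ and $b$, and the twist $\varepsilon$. With $\omega=I^{-1}\ell$, the Hamiltonian and bracket are

$$H=\tfrac12\,\ell\cdot\omega+\alpha\cdot a+\beta\cdot b,$$

$$\{f,g\}=-\ell\cdot(f_\ell\times g_\ell)-\alpha\cdot(f_\ell\times g_\alpha+f_\alpha\times g_\ell)-\beta\cdot(f_\ell\times g_\beta+f_\beta\times g_\ell+\varepsilon f_\alpha\times g_\alpha),$$

where subscripts denote gradients. The equations of motion are

$$\dot\ell=\ell\times\omega+\alpha\times a+\beta\times b,\qquad \dot\alpha=\alpha\times\omega+\varepsilon\,\beta\times a,\qquad \dot\beta=\beta\times\omega. \tag{1}$$

The generic symplectic leaves have dimension six, and the Casimirs are

$$C_1=\|\alpha\|^2+2\varepsilon\,\ell\cdot\beta,\qquad C_2=\alpha\cdot\beta,\qquad C_3=\|\beta\|^2 .$$

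If $\varepsilon=0$ or $a=0$ the twist drops out of (1), so we assume throughout that $\varepsilon\neq0$ and $a\neq0$. The rod of [3] has $b=0$ and $a$ along a principal axis, with its stiffnesses as principal moments. Stiffnesses need not satisfy the triangle inequalities, and we do not impose them.

We call the top *integrable* if there are functions $F_1,F_2$, meromorphic in some neighbourhood of the origin of $\mathbb C^9$, such that $C_1,C_2,C_3,H,F_1,F_2$ are functionally independent and in involution. This allows rational integrals, and integrals that are real-analytic on $\mathbb R^9$.

**Theorem 1.** *The twisted top is integrable if and only if $I$ is invariant under rotations about $a$, and $b$ is a multiple of $a$.*

**Theorem 2.** *There is an open set $\mathcal O$ of pairs $(I,a)$ with the following property. For $(I,a)\in\mathcal O$ and any $b$, every neighbourhood of the origin of $\mathbb R^9$ contains a periodic orbit that is hyperbolic in its level set of $H,C_1,C_2,C_3$, together with a transverse homoclinic orbit. The set $\mathcal O$ contains the Kovalevskaya case $I_1=I_2=2I_3$, $a_3=0$. Among the pairs with $a$ along a principal axis, it contains all but a closed, nowhere dense set of measure zero.*

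By the Smale–Birkhoff theorem [9], these tops have horseshoes, and hence positive topological entropy. (The Kovalevskaya condition is printed as $I_3=2I_1$ in [1]. We use the classical condition, as in [3]. Theorem 1 covers both.)

Three changes of variables will be useful. Each preserves the form of the bracket, up to a constant factor.

- Multiplying $\ell,\alpha,\beta$ by constants, we set $\varepsilon=1$ and $\|a\|=1$, and we can make any one principal moment equal to 1.
- The shift $\alpha\to\alpha+c\beta$ adds a multiple of $a$ to $b$.
- The scaling
$$(\ell,\alpha,\beta)=(s\ell',s^2\alpha',s^3\beta'),\qquad t=t'/s, \tag{2}$$
replaces $b$ by $sb$ and leaves the other parameters unchanged.

The "if" part of Theorem 1 now follows from [1]. The shift removes $b$, and the extra integrals are $\ell\cdot a$ and $\ell\cdot\alpha+\varepsilon I_\perp\,a\cdot\beta$, where $I_\perp$ is the transverse moment. Sections 3–6 prove the converse.

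## 3 Tests for Integrability

We first show that *if a top is integrable, then the top with the same $I$ and $a$, and with $b=0$, is integrable with rational integrals.*

Give $\ell,\alpha,\beta$ the weights $1,2,3$. For a function $f$ meromorphic at the origin, let $f^\circ$ be the quotient of the lowest-weight parts of its numerator and denominator. The bracket lowers weight by exactly one, so $\{f,g\}=0$ implies $\{f^\circ,g^\circ\}=0$. The Casimirs are homogeneous, and $H^\circ$ is the Hamiltonian with $b=0$.

Ziglin's lemma [5] (see also [10, Lemma 6]) states that, given $k$ functionally independent meromorphic germs, there are $k$ polynomials in them whose lowest-degree parts are functionally independent. It holds for weights too, as we see by replacing each coordinate of weight $d$ by the $d$-th power of a new coordinate. Applied to $C_1,C_2,C_3,H,F_1,F_2$, it gives six independent rational functions that commute with each other and with $H^\circ$. Two of them complete $C_1,C_2,C_3,H^\circ$ to an independent set, which proves the claim.

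The second test is the theorem of Morales-Ruiz and Ramis [11], in the form due to Ayoul and Zung [12]. Suppose that a holomorphic vector field on a complex $d$-manifold is one of $k$ commuting, generically independent meromorphic vector fields, which have $d-k$ independent common meromorphic integrals. Then the differential Galois group of its variational equation along any nonstationary solution is virtually abelian, that is, it has an abelian subgroup of finite index.

For an integrable top we take $d=9$ and the Hamiltonian vector fields of $H,F_1,F_2$. The Galois group contains the monodromy group. Hence *along any solution curve in the domain of the integrals, the monodromy group of the variational equation, or of any subsystem or quotient, is virtually abelian.* In particular, any two monodromy matrices $g,h$ satisfy

$$g^nh^n=h^ng^n\quad\text{for some } n\ge1. \tag{3}$$

In Sections 4 and 5 we assume that the top is integrable. By the first test we may take $b=0$ and rational integrals.

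## 4 The Asymmetric Top

Suppose that the three principal moments are distinct. We use a real periodic motion of the free rigid body, with $\alpha=\beta=0$. Looking for branching at its poles is an idea of Kozlov [13] and Ziglin [4].

The principal components of $\ell$ are nonzero multiples of the Jacobi functions cn, sn, dn. They have four simple poles in a period cell. The four residue vectors have nonzero components and differ by changes of two signs, so they span $\mathbb C^3$. Choose a pole whose residue $\ell_*$ satisfies $a\cdot\ell_*\ne0$.

Let $R(t)$ be the attitude matrix. Thus $R^T$ is a fundamental matrix of $\dot\xi=\xi\times\omega$, and $M=R\ell$ is a nonzero real constant. Writing the variations of $\beta$ and $\alpha$ as $R^TB$ and $R^TN$, we obtain a quotient of the variational equation,

$$\dot B=0,\qquad \dot N=B\times Ra. \tag{4}$$

At the pole, the residue matrix of $\dot\xi=\xi\times\omega$ is skew and has the eigenvector $\ell_*$ with eigenvalue $-1$. Its eigenvalues are therefore $-1,0,1$. The local monodromy of $R$ is thus a unipotent complex rotation fixing $M$, and so is trivial.

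It follows that $R^T$ has a simple pole, with residue $\ell_*k^T$ for some $k\neq0$. Orthogonality of $R$ gives $k\cdot k=0$. By (4), the monodromy about the pole is

$$h:(B,N)\mapsto(B,N+B\times c),\qquad c=2\pi i\,(a\cdot\ell_*)\,k .$$

Over a real period, $R$ is replaced by $QR$, where $Q$ is the rotation about $M$ through the increment $\Delta\phi$ of the precession angle. The monodromy has the form

$$g:(B,N)\mapsto\big(Q^{-1}B,\ Q^{-1}(N+B\times c')\big)$$

for some vector $c'$. Condition (3) then reads $Q^nc=c$. The vector $c$ is nonzero and isotropic, so it is not parallel to $M$, and we must have $Q^n=1$.

However, taking the third axis to be that of dn,

$$\dot\phi=\|\ell\|\,\frac{\ell_1\omega_1+\ell_2\omega_2}{\ell_1^2+\ell_2^2}\ \ge\ \frac{\|\ell\|}{\max_j I_j}.$$

The period diverges as the motion approaches the separatrix at fixed $\|\ell\|$. Hence $\Delta\phi$ is continuous and unbounded, and $\Delta\phi/2\pi$ is irrational for some motion. We conclude that no asymmetric twisted top is integrable.

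## 5 The Symmetric Top

When two moments are equal, $a$ lies in a principal plane. We choose the frame so that

$$a=e_1,\qquad I^{-1}=\begin{pmatrix}p&q&0\\ q&r&0\\ 0&0&1\end{pmatrix}.$$

For use in Section 6 we allow $b=b_3e_3$. Equations (1) have the planar solutions $\ell=me_3$, $\alpha=(\alpha_1,\alpha_2,0)$, $\beta=we_3$, where $w$ is constant and

$$\dot m=-\alpha_2,\qquad \dot\alpha_1=m\alpha_2,\qquad \dot\alpha_2=w-m\alpha_1. \tag{5}$$

The variations $(x,y,z,u,v)$ of $(\ell_1,\ell_2,\alpha_3,\beta_1,\beta_2)$ decouple from the others. With $X=px+qy$ and $Y=qx+ry$, they obey

$$\begin{aligned}
\dot x&=m(y-Y)+b_3v, & \dot u&=mv-wY,\\
\dot y&=m(X-x)+z-b_3u, & \dot v&=-mu+wX,\\
\dot z&=\alpha_1Y-\alpha_2X-v.
\end{aligned} \tag{6}$$

The quantity $\alpha_1u+\alpha_2v+wz$ is conserved. We also define

$$\Pi=\alpha_1x+\alpha_2y+mz+u.$$

In the rest of this section $w=0$, and we use the rank-two subsystem $u=v=\Pi=0$. This is a variational equation of the ordinary heavy top, and for physical bodies the conclusion below is known [5,6]. We give a short proof valid for all positive $I$. The pendulum solutions are those of [5,6].

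Suppose that the body is not spherical and that $a$ is off the symmetry axis. We may then take $I^{-1}=1+\kappa kk^T$, with $\kappa\ne0$ and with $k=(k_1,k_2,0)$ a unit vector, $k_2\neq0$.

Along the complex solution $m=2i\coth t$, $\alpha_2=i\alpha_1=2i/\sinh^2t$, the subsystem is

$$\dot x=-\kappa mk_2(k_1x+k_2y),\qquad \dot y=\kappa mk_1(k_1x+k_2y)+\frac{i(x+iy)}{\sinh t\cosh t}.$$

In the variable $e^{2t}$ the singular points are $0,1,\infty$. (The zero of $\cosh t$ has trivial monodromy, since (6) is regular there.) The residue matrices at $0$ and $\infty$ are nilpotent, so the corresponding monodromies are unipotent. Unipotent matrices that satisfy (3) commute, and their product is then unipotent. Hence the exponents $\sigma$ at $t=0$ are integers. They satisfy

$$\sigma(\sigma+1)=2\kappa k_2(k_2-ik_1).$$

It follows that $k_1=0$, so that $a$ is equatorial, and that $\kappa\in\{1,3,6,10,15,\dots\}$.

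Since $a$ is equatorial, we may now take the symmetry axis as $e_3$. Then $q=0$ and $p=r=1/(1+\kappa)$. We use the pendulum separatrix

$$m=2S,\qquad \alpha_1=1-2S^2,\qquad \alpha_2=2ST,\qquad S=\operatorname{sech}t,\quad T=\tanh t. \tag{7}$$

Here the subsystem is equivalent to

$$\ddot z=\big[r-2r(2r+1)S^2\big]z .$$

This is a hypergeometric equation in $e^{2t}$. The phase curve is a double cover, so the monodromy group in $e^{2t}$ is still virtually abelian. It is generated by three matrices in $SL(2,\mathbb C)$ whose product is the identity. Two have eigenvalues $e^{\pm i\pi\sqrt r}$, and the third has eigenvalues $e^{\pm4\pi ir}$.

A virtually abelian subgroup of $SL(2,\mathbb C)$ is reducible, or dihedral, or has projective image $A_4$, $S_4$ or $A_5$ [14]. Suppose that $\kappa\ge6$, so that $r\le1/7$.

- Reducibility requires $2r$ or $\sqrt r\pm2r$ to be an integer. All three numbers lie strictly between 0 and 1.
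- In the irreducible dihedral case two generators have zero trace. This requires $\sqrt r=1/2$.
- In the last case the projective orders are at most 5, so $1+\kappa\in\{9,16,25\}$ and hence $\kappa=15$. All three generators then have projective order 4. They would be three odd permutations in $S_4$ whose product is the identity, which is impossible.

Only $\kappa=1$ and $\kappa=3$ remain. These are the Kovalevskaya and Goryachev–Chaplygin tops.

## 6 The Three Remaining Cases

To prove Theorem 1 we must exclude the following tops, all with $q=0$:

- (K) the Kovalevskaya top, $p=1$, $r=2$, $b=0$;
- (G) the Goryachev–Chaplygin top, $p=1$, $r=4$, $b=0$;
- (L) the Lagrange top, $r=1$, with $b$ not a multiple of $a$.

Case (L) includes the spherical body. After a shift of $\alpha$ and a rotation about $e_1$, we may assume in this case that $b=b_3e_3$ with $b_3<0$.

We now use a planar solution with $w\neq0$. By (5), $E=\tfrac12m^2+\alpha_1$ is constant and $\ddot m=Em-\tfrac12m^3-w$. We take

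$$w=\tfrac12,\qquad E=\tfrac98,\qquad m=\frac12+\frac{3}{1+2\cosh\lambda t},\qquad \lambda=\frac{\sqrt3}{2}. \tag{8}$$

This solution is rational in $e^{\lambda t}$. Let $g$ be the monodromy of (6) about $e^{\lambda t}=0$, and $h$ the monodromy about the pole at which $m$ has residue $2i$.

The two loops do not depend on $b_3$. In case (L), the scaling (2) with any sufficiently small $s>0$ therefore brings them into the domain of the integrals. So (3) would hold for all sufficiently small $b_3<0$.

We show that every power $g^n$, $n\geq1$, has five distinct eigenvalues, and that $h$ is unipotent but not the identity. This contradicts (3), because a matrix commuting with $g^n$ is diagonalisable.

**The matrix $g$.** As $e^{\lambda t}\to0$ we have $m\to\frac12$ and $\alpha\to e_1$. The conserved quantity of (6) accounts for one zero eigenvalue of the limiting system. On the hyperplane $u=-z/2$, that system is

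$$\frac{d}{dt}\begin{pmatrix}x\\z\end{pmatrix}=\begin{pmatrix}\frac{1-r}2&b_3\\ r&-1\end{pmatrix}\begin{pmatrix}y\\v\end{pmatrix},\qquad
\frac{d}{dt}\begin{pmatrix}y\\v\end{pmatrix}=\begin{pmatrix}\frac{p-1}2&1+\frac{b_3}2\\ \frac p2&\frac14\end{pmatrix}\begin{pmatrix}x\\z\end{pmatrix}.$$

Its eigenvalues are $\pm\nu_1,\pm\nu_2$, where $\nu_1^2,\nu_2^2$ are the eigenvalues of the product of the two matrices. They equal $(7\pm\sqrt{65})/8$ in case (K) and $(15\pm\sqrt{273})/8$ in case (G). In case (L),

$$\nu_1^2=\tfrac34+\tfrac13b_3+O(b_3^2),\qquad \nu_2^2=\tfrac16(3p+1)\,b_3+O(b_3^2).$$

In each case $\nu_2$ is imaginary and nonzero, while $\nu_1/\lambda$ is real and irrational, provided that in case (L) we choose the small number $b_3$ suitably. The eigenvalues of $g$ are $1$, $e^{\pm2\pi i\nu_1/\lambda}$ and $e^{\pm2\pi i\nu_2/\lambda}$. Their $n$-th powers are distinct for every $n\ge1$.

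**The matrix $h$.** Measuring $t$ from the pole, we have

$$m=\frac{2i}{t}-\frac{iE}{3}t+\frac w4t^2+O(t^3),$$

$$\alpha_1=\frac2{t^2}+\frac E3-\frac{iw}2t+O(t^2),\qquad \alpha_2=\frac{2i}{t^2}+\frac{iE}3-\frac w2t+O(t^2).$$

For $\Psi=(tx,ty,t^2z,t^2u,t^2v)$, system (6) becomes $t\dot\Psi=(A_0+A_1t+\cdots)\Psi$, with

$$A_0=\begin{pmatrix}1&2i(1-r)&0&0&b_3\\ 2i(p-1)&1&1&-b_3&0\\ -2ip&2r&2&0&0\\ 0&0&0&2&2i\\ 0&0&0&-2i&2\end{pmatrix}.$$

The only nonzero entry of $A_1$ comes from the term $-v$ in $\dot z$. The characteristic polynomial of $A_0$ is

$$\rho(\rho-3)(\rho-4)\big[\rho^2-\rho+2(1-r)(2p-1)\big].$$

The last factor has roots $-1,2$ in case (K), $-2,3$ in case (G), and $0,1$ in case (L). All exponents are integers, so $h$ is unipotent.

Suppose that $h=1$. Every solution is then a Laurent series, and the leading coefficient of a solution of order $\rho$ lies in $\ker(A_0-\rho)$. Counting dimensions shows that $A_0$ is diagonalisable, and that every eigenvector is the leading coefficient of a solution. Below, $f_j$ denotes the coefficient of $t^j$ in a component $f$ of such a solution.

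*Case (G).* The eigenvalue 3 is double, but $A_0-3$ has rank four. So $A_0$ is not diagonalisable, a contradiction.

*Case (K).* Take a solution of order $-1$ with leading coefficient $(i,1,-2,0,0)$. This vector is annihilated by $A_1$, so the next coefficient of $\Psi$ lies in $\ker A_0$. We remove it by subtracting a solution of order 0. Then

$$x=it^{-2}+x_0+x_1t+\cdots,\qquad y=t^{-2}+y_0+y_1t+\cdots,\qquad u,v=O(t^{-1}).$$

At order $t^{-2}$, the equations for $u$ and $v$ give

$$-u_{-1}=2iv_{-1}-2w,\qquad -v_{-1}=-2iu_{-1}+iw,$$

whence $v_{-1}=-iw$. The equation $\dot x=-my$ gives $x_1=-2iy_1-w/4$. The residue of $\dot z=2\alpha_1y-\alpha_2x-v$ is therefore

$$(4y_1-iw)-\big(2ix_1-\tfrac12iw\big)+iw=iw\neq0 .$$

This is impossible for the derivative of a Laurent series.

*Case (L).* Equations (5) and (6) give $\dot\Pi=b_3(\alpha_1v-\alpha_2u)$. Hence

$$(\alpha_1+i\alpha_2)(u-iv)=\text{const}-wz-i\dot\Pi/b_3. \tag{9}$$

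Since $A_0$ is diagonalisable and block triangular, there is a solution of order 0 with $(u,v)=(1,i)\,t^{-2}+\cdots$. The eigenvalue 1 has the eigenvector $(1,\,i(2p-1),\,2i(1-p),\,0,\,0)$. By subtracting a solution of order 1 we can therefore arrange that $x_0=0$.

At order $t^{-2}$, the equations for $u$ and $v$ give $u_{-1}=v_{-1}=0$. It follows that $z=\dot y-(p-1)mx+b_3u$ has zero residue, and so does the right side of (9). But $\alpha_1+i\alpha_2=-iwt+O(t^2)$, so the left side has residue $-2iw\neq0$.

Thus $h\neq1$ in all three cases, and Theorem 1 is proved.

## 7 Chaotic Motion

We return to real variables, and take $b=0$, $a=e_1$ and $I^{-1}=\operatorname{diag}(p,r,1)$. The Kovalevskaya case is $(p,r)=(1,2)$.

On the leaf $C_1=1$, $C_2=0$, $C_3=\delta^2$, we write

$$\beta=\delta\hat\beta,\qquad \alpha=\|\alpha\|\,\gamma,\qquad \|\alpha\|=(1-2\delta\,\ell\cdot\hat\beta)^{1/2},$$

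with $\gamma,\hat\beta$ orthonormal. This is the parametrisation of [1], without Euler angles. Equations (1) become

$$\dot\ell=\ell\times\omega+\|\alpha\|\,\gamma\times a,\qquad
\dot\gamma=\gamma\times\omega+\frac{\delta\,\gamma_1}{\|\alpha\|}\,\hat\beta\times\gamma,\qquad
\dot{\hat\beta}=\hat\beta\times\omega .$$

On bounded subsets of $\mathbb R^3\times SO(3)$ they depend smoothly on small $\delta$. The function $F=\ell\cdot\alpha+a\cdot\beta$ satisfies the exact relation

$$\dot F=\beta\cdot\big(a\times(\ell-\omega)\big)=\delta\,(1-r)\,\ell_2\,\hat\beta_3. \tag{10}$$

**The unperturbed orbits.** For $\delta=0$ the pair $(\ell,\gamma)$ is a heavy top, and $F=\ell\cdot\gamma$ is conserved. On the four-dimensional manifold $\|\gamma\|=1$, $\ell\cdot\gamma=j$, there is an equilibrium $O_j$ with $\ell=je_1$ and $\gamma=e_1$. At $j=0$ its eigenvalues are $\pm1,\pm\sqrt r$, and (7), with $\gamma$ in place of $\alpha$, is a homoclinic orbit. The out-of-plane variations along this orbit obey

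$$\dot x=(1-r)my,\qquad \dot y=(p-1)mx+z,\qquad \dot z=r\gamma_1y-p\gamma_2x, \tag{11}$$

and they conserve $\Pi=\gamma_1x+\gamma_2y+mz$. We impose the condition

> (T) System (11) has no nonzero bounded solution with $\Pi=0$.

The bounded in-plane variations are tangent to the orbit. So (T) says that the stable and unstable manifolds of $O_0$ meet transversally in their energy level. Devaney [15] observed that this can happen even in an integrable system.

Under (T), the orbit continues smoothly to a transverse homoclinic orbit of $O_j$ for small $j$. We fix its phase by $\gamma_2(0)=0$. The derivative of $(\ell_1,\ell_2,\gamma_3)$ with respect to $j$, at $j=0$, is the unique bounded solution $(x,y,z)$ of (11) with $\Pi=1$.

Now fix a small $j\neq0$ and restore $\hat\beta$. The point $O_j$ lifts to a periodic orbit, on which $\hat\beta$ turns about $e_1$ at the rate $pj$. Its energy $1+\frac12pj^2$ has nonzero derivative in $j$, so this orbit is hyperbolic in its five-dimensional energy level. Its invariant manifolds meet along a circle of homoclinic orbits, labelled by the angle $\theta$ of $\hat\beta(0)$ about $\gamma(0)$.

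**The Melnikov function.** Consider the section $\gamma_2=0$ of the energy level, near this circle. By transversality there are coordinates $(F,\theta,\xi,\eta)$ on it in which

$$W^u=\{F=j,\ \eta=0\},\qquad W^s=\{F=j,\ \xi=0\}.$$

For small $\delta$, at the same energy, the periodic orbit persists. Its invariant manifolds are graphs over $(\theta,\xi)$ and $(\theta,\eta)$, depending smoothly on $\delta$. By the implicit function theorem, for each $\theta$ there is a unique nearby point on each manifold such that the two points have the same $(\theta,\xi,\eta)$. Let $d(\theta,\delta)=F^u-F^s$ be the remaining gap. A simple zero of $d$ in $\theta$ is a transverse homoclinic point.

On the perturbed periodic orbit $\ell_2=O(\delta)$, so by (10) $F$ varies along it only by $O(\delta^2)$. The orbits through our two points approach the periodic orbit exponentially, uniformly in $\delta$. Integrating (10) along each of them, and subtracting the same integral along its asymptotic periodic solution, we obtain

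$$d(\theta,\delta)=\delta\,\mathcal M(\theta)+O(\delta^2),\qquad \mathcal M(\theta)=(1-r)\int_{-\infty}^{\infty}\ell_2\,\hat\beta_3\,dt .$$

The integral is taken along the unperturbed homoclinic orbit. Since $d$ is smooth, simple zeros of $\mathcal M$ persist as simple zeros of $d/\delta$.

The unperturbed $\hat\beta(t)$ is linear in $\hat\beta(0)$, so $\mathcal M$ is a linear combination of $\cos\theta$ and $\sin\theta$. It therefore has simple zeros unless it vanishes identically, and one nonzero value suffices.

Choose $\hat\beta(0)$ smoothly in $j$, with $\hat\beta_3(0)=0$, so that $\hat\beta=(-\gamma_2,\gamma_1,0)$ when $j=0$. Then $\ell_2=jy+O(j^2)$ and $\hat\beta_3=j\chi+O(j^2)$, where

$$\dot\chi=-p\gamma_1x-r\gamma_2y,\qquad \chi(0)=0 .$$

The $j$-derivatives of $\ell_2$ decay exponentially in $|t|$, because $\ell_2=0$ at $O_j$. Those of $\hat\beta$ grow at most polynomially, because its propagator is orthogonal. We may therefore expand under the integral:

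$$\mathcal M=(1-r)\,\mu\,j^2+O(j^3),\qquad \mu=\int_{-\infty}^\infty y\chi\,dt. \tag{12}$$

Thus *if (T) holds and $(1-r)\mu\ne0$, there is a hyperbolic periodic orbit with a transverse homoclinic orbit*, for every small $j\neq0$ and all sufficiently small $\delta>0$.

**The Kovalevskaya case.** For $(p,r)=(1,2)$, substitution shows that (11) has the two solutions

$$x=e^{\sigma t}S\,(T-\sigma),\qquad y=e^{\sigma t}\big(T-\tfrac12\sigma\big)^2,\qquad z=\dot y,\qquad \sigma=\pm\sqrt2,$$

and a third solution

$$x=1+2S^2,\qquad y=2ST,\qquad z=4S^3-2S .$$

The first two grow at opposite ends of the time axis, and the third is bounded with $\Pi=1$. Hence (T) holds. For the third solution, $y=-2\dot S$ and $\dot\chi=-(1+8S^2-12S^4)$. The integrals of $S,S^3,S^5$ over the real line are $\pi,\ \pi/2,\ 3\pi/8$. Integrating by parts,

$$\mu=-2\int_{-\infty}^\infty(S+8S^3-12S^5)\,dt=-2\pi\big(1+4-\tfrac92\big)=-\pi .$$

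So $\mathcal M=\pi j^2+O(j^3)$, and the twisted Kovalevskaya top has a transverse homoclinic orbit.

**Other parameters.** The coefficient matrix of (11) tends exponentially to a constant matrix with eigenvalues $0,\pm\sqrt r$. The solutions bounded at either end therefore form a plane that depends analytically on $(p,r)$. In each plane, $\Pi=0$ singles out the line of decaying solutions.

Condition (T) says that these two lines are distinct. It reads $D\ne0$, for an analytic determinant $D$ defined locally up to a nonvanishing factor. By Cramer's rule, $D$ times the bounded solution with $\Pi=1$ is analytic in $(p,r)$, and hence so is $D^2\mu$.

Our criterion fails only on the zero set of $(1-r)D^3\mu$. This is an analytic subset of the connected quadrant $p,r>0$, and it omits $(1,2)$. It is therefore closed, nowhere dense and of measure zero.

Finally, let $\mathcal O$ be the set of all $(I,a)$ for which the top with $b=0$ has a periodic orbit with a transverse homoclinic orbit, hyperbolic in a level set of $H,C_1,C_2,C_3$ that is regular along both orbits. Such a configuration persists under small changes of $I$, $a$ and $b$, so $\mathcal O$ is open. Given any $b$, the top with parameter $sb$ has these orbits for all small $s>0$. The scaling (2) carries them to orbits of the top with parameter $b$, arbitrarily close to the origin. This proves Theorem 2.

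## 8 Discussion

The Lagrange top is the only top whose integrability survives the twist. In particular, no adjustment of $I$, $a$ or $b$ by terms involving $\varepsilon$ rescues the Kovalevskaya top. For the conducting rod of [3], equality of the two bending stiffnesses is necessary as well as sufficient for integrability, and almost every choice of stiffnesses gives spatially chaotic equilibria.

The spherical body shows how restrictive the twist is. Without it, the potential is quadratic in the Euler parameters, and the top is the integrable Neumann system for all $a$ and $b$. With it, integrability is lost as soon as $a\times b\neq0$.

Several questions remain. Theorem 1 concerns complete sets of integrals in the nine variables. It does not exclude a single extra integral, or integrability on an isolated leaf. Theorem 2 gives a horseshoe, but not the chaotic set of positive measure suggested by the numerics of [1]. We also do not know whether every nonintegrable twisted top has a horseshoe.
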